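\documentclass{amsart}
\usepackage{amssymb}

\title[$p$-adic multiple zeta values in families]
{$p$-adic multiple zeta values in one-parameter families\\
--- interpolation, non-vanishing and the period conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
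\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\AB}{\langle\langle A,B\rangle\rangle}
\newcommand{\per}{\operatorname{per}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{abstract}
We study, for an arbitrary prime $p$, the $p$-adic multiple zeta values in which one entry $n$ of the index varies. In every depth at least two they are non-zero for a set of $n$ of density one. We prove a relative form of the $p$-adic period conjecture for these families: a linear relation with coefficients polynomial in $n$ that holds on a set of positive density follows from motivic relations and finitely many numerical relations of bounded weight. We also answer Furusho's question on multiple Kummer congruences. Meromorphic interpolation in $n$ fails already in depth two, but there is an interpolation formula in every depth once multiple harmonic sums are admitted.
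\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a prime $p$. The $p$-adic multiple zeta values $\zeta_p(k_1,\dots,k_m)$ of Furusho \cite{F1} are, up to sign, coefficients of the $p$-adic Drinfel'd associator. This associator is a point of the Grothendieck--Teichm\"uller group $\underline{GRT}_1$ \cite{F2}. So, writing $\cZ$ for the graded coordinate ring of that group, we have a homomorphism
$$\per_p:\cZ\to\Q_p,\qquad \zeta(\bk)\mapsto\zeta_p(\bk),$$
where $\zeta(\bk)\in\cZ$ is the corresponding coefficient of the universal point. By Brown's theorem \cite{Br} and the recent proof of the Deligne--Drinfel'd conjecture \cite{OA,W}, $\cZ$ is the ring of motivic multiple zeta values modulo $\zeta(2)$. We therefore call a relation in $\cZ$ \emph{motivic}; our proofs do not use these two results. The main remaining problem is the \emph{$p$-adic period conjecture} (cf.\ \cite{Y}), which says that $\per_p$ is injective.

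Even non-vanishing is difficult, because no positivity is available. In depth one, Coleman's formula \cite{Co}
\begin{equation}\label{coleman}
(1-p^{-n})\zeta_p(n)=L_p(n,\omega^{1-n})
\end{equation}
shows that $\zeta_p(n)\ne0$ for all but finitely many odd $n$, and there are irrationality results \cite{Ca,LS}. In higher depth there are lower bounds for valuations \cite{Ch} and series expansions \cite{U,J}. The $p$-adic multiple $L$-functions of \cite{FKMT} interpolate certain sums of twisted polylogarithms at roots of unity. Furusho asked in \cite[\S2.3]{F2} whether the Kummer congruences given by \eqref{coleman} have multiple analogues.

We let one entry of the index vary. Below, $\bk$ is any index and $\bl$ is an index whose last entry is at least $2$; both may be empty. \emph{Almost all} means all outside a set of natural density zero.

\smallskip
{\bf Theorem \ref{nonvanishing}.}
{\it If $\bk$ and $\bl$ are not both empty, then $\zeta_p(\bk,n,\bl)\neq0$ for almost all $n$. More precisely, its valuation is $n+O(\log^2n)$ for almost all $n$.}
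\smallskip

No regularity condition on $p$ is needed. The same method treats all linear relations. A \emph{family} is a finite sum
\begin{equation}\label{family}
\xi(n)=\sum_j c_j\,P_j(n)\,\zeta(\bk_j,n+a_j,\bl_j)\in\cZ\qquad(n\gg0)
\end{equation}
with homogeneous $c_j\in\cZ$, $P_j\in\Q[n]$ and $a_j\in\Z$, in which every term has weight $n$. Its \emph{level} is $\max_j(\wt c_j+\wt\bk_j+\wt\bl_j)$.

\smallskip
{\bf Theorem \ref{period}.}
{\it Let $\xi$ be a family of level $w$ and let $e\in\Z/2\Z$. There is a graded subspace $I\subset\cZ_{\le w}$, independent of $p$, with the following properties.
\begin{enumerate}
\item For all large $n\equiv e$, $\xi(n)$ lies in the ideal $I\cZ$.
\item If $\per_p(I)\ne0$, then $\per_p\xi(n)\ne0$ for almost all $n\equiv e$.
\end{enumerate}}

Thus the period conjecture in the weights $\le w$ implies it for all families of level $w$. This is a relative period conjecture in the spirit of \cite{Ay}, with the weight as parameter. The next statement involves no numerical constants at all.

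\smallskip
{\bf Theorem \ref{independence}.}
{\it Let $(\bk_j,a_j)$ be finitely many distinct pairs, and let $P_j\in\C_p[n]$ be non-zero. Suppose that for $n\equiv e\pmod 2$ the weight and the depth of each index $(\bk_j,n+a_j)$ have the same parity. Then $\sum_jP_j(n)\zeta_p(\bk_j,n+a_j)\ne0$ for almost all $n\equiv e$.}
\smallskip

These results rest on the following substitute for \eqref{coleman}.

\smallskip
{\bf Theorem \ref{interpolation}.}
{\it There are $\rho<1$ and a finite sum such that
$$\Bigl|\,p^{-n}\zeta_p(\bk,n,\bl)-\sum_vF_v(n)H_n(v)\Bigr|_p=O(\rho^n).$$
The $H_n(v)$ are multiple harmonic sums with congruence conditions modulo $p-1$. Each $F_v$ is the sum of a locally analytic function on $\Z/(p-1)\Z\times\Z_p$ and a series of polar parts at the integers with geometrically decreasing coefficients.}
\smallskip

The harmonic sums cannot be removed, even for $\zeta_p(1,n)$ (Example \ref{kummer}). So the literal analogue of the Kummer congruences is false, and Theorem \ref{interpolation} takes its place.

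Our results fall short of the period conjecture itself. They say nothing about a prescribed single weight; in particular they do not show that $\zeta_p(3)\ne0$ for all $p$.

The proof has three steps. First, the overconvergent polylogarithms of \cite{F2} give a difference equation under $x\mapsto x+p$ for the generating series in $n$. This is an instance of Dwork's Boyarsky principle \cite{Dw}, and it is close to Jarossay's description of Frobenius by harmonic sums \cite{J}. Secondly, we prove that these series and their rotations by roots of unity are linearly independent. For the complex Hurwitz multiple zeta functions, independence is due to Bouillot \cite{Bo}; our treatment of two incommensurable shifts is in the spirit of Sch\"afke--Singer \cite{SS}. Thirdly, we prove a Skolem--Mahler--Lech theorem for the sequences of Theorem \ref{interpolation}. It combines a density argument of the kind used by B\'ezivin \cite{Be} and Methfessel \cite{Me} with Gonchar's idea that fast rational approximation forces quasi-analyticity.

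In \S\ref{prelim} we recall the facts we need and introduce our class of sequences. The three steps occupy \S\ref{main}. In \S\ref{motivic} we deduce the theorems on relations.

\section{Preliminaries}\label{prelim}

We normalize $|p|_p=1/p$ and $v_p(p)=1$. Bars without a subscript denote the ordinary absolute value or the length of a word.

\subsection{Frobenius setting}

\begin{nota}\label{ell}
For a series $F$ in non-commuting variables $A,B$ and a word $u$, we write $F[u]$ for the coefficient of $u$, extended linearly in $u$. The \emph{depth} of a word is its number of letters $B$. To $\bk=(k_1,\dots,k_m)$ we attach the word $u(\bk)=A^{k_m-1}B\cdots A^{k_1-1}B$.

Write $F=F(A,0)+\sum_{n\ge0}A^nBF_n$. With a central variable $x$, put
$$\epsilon_x(F)=F(x,0),\qquad \ell_x(F)=\sum_{n\ge0}x^nF_n.$$
Then $\ell_x(A)=0$, $\ell_x(B)=1$ and
\begin{equation}\label{leibniz}
\ell_x(FG)=\ell_x(F)G+\epsilon_x(F)\ell_x(G).
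\end{equation}
\end{nota}

Let $\Phi$ be the $p$-adic Drinfel'd associator, so that $\Phi[u(\bk)]=(-1)^m\zeta_p(\bk)$ for $k_m\ge2$. Let $\Psi$ be the $p$-adic Deligne associator. Both become $1$ when $B=0$. Put $B'=\Psi^{-1}B\Psi$, and let $\phi$ be the automorphism $A\mapsto A/p$, $B\mapsto B'/p$. We use the following results.

\begin{enumerate}
\item[(F1)] $\Phi=\Psi\cdot\phi(\Phi)$ \cite[Theorem 2.8]{F2}.
\item[(F2)] Put $t=z/(1-z)$ and $\theta=z\,d/dz$. There is a series $G^\dag(z)$ in $A,B$ with $G^\dag(0)=1$, $\epsilon_x(G^\dag)=1$ and
$$\theta G^\dag=(A-tB)G^\dag-G^\dag\bigl(A-t(z^p)B'\bigr).$$
Its coefficients are overconvergent on the complement of the residue disc of $1$. That is, they are power series in $t$ with geometrically decreasing coefficients \cite[Definition 2.13, Theorem 2.14, Remark 2.17]{F2}; see also \cite{U}.
\item[(F3)] $\Phi\in\underline{GRT}_1(\Q_p)$ \cite[Proposition 3.1]{F2}.
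\end{enumerate}

\subsection{Associator setting}\label{assoc}

In this subsection $\Phi\in\cZ\AB$ is the universal point of $\underline{GRT}_1$. By (F3), all formulas specialize to the $p$-adic associator. Put
$$M(x)=\ell_x(\Phi),\qquad M_u(x)=M(x)[u]=\sum_{n\ge0}\Phi[A^nBu]\,x^n.$$
Up to sign and a constant term, $M_{u(\bk)}(x)$ is $\sum_{n\ge2}\zeta(\bk,n)x^{n-1}$. Let $\iota^*$ be the algebra endomorphism $A\mapsto-A$, $B\mapsto B-A$ of $\Q\langle A,B\rangle$.

\begin{lem}\label{formal}
\begin{enumerate}
\item $M_u'(x)=-M_{Du}(x)$, where $Du$ is the shuffle product of $u$ and $A$.
\item Modulo Laurent polynomials,
$$M_u(-x)\equiv M_{\iota^*u}(x)+\sum_{u'}c_{u,u'}(x)M_{u'}(x).$$
Here $u'$ runs over words of smaller length and smaller depth than $u$, and $c_{u,u'}\in\cZ[x^{-1}]$ is homogeneous of weight $|u|-|u'|$, the variable $x$ having weight $-1$.
\end{enumerate}
\end{lem}

Part (2) is a form of the parity relation; compare the treatment of multitangent functions in \cite{KM}.

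\begin{proof}
The series $\Phi$ is group-like and $\Phi[A]=0$. So it vanishes on the shuffle product of $A$ and $A^nBu$. This is (1).

Put $C=-A-B$. Let $\iota$ be the involution $A\mapsto C$, $B\mapsto B$, whose transpose is $\iota^*$. Put $J=\Phi A\Phi^{-1}$. By \cite[(5.14) and Proposition 5.7]{Dr} and $\Phi(B,A)=\Phi(A,B)^{-1}$, we have
\begin{equation}\label{special}
B+J+\iota J=0.
\end{equation}
From \eqref{leibniz} we get $\ell_x(J)=-M(x)(x-A)\Phi^{-1}$ and $(x+C)\ell_x(C^n)=(-x)^n-C^n$. The second formula gives, for every $F$,
$$(x+C)\,\ell_x(\iota F)=(x-A)\,\iota(\ell_{-x}F)-\iota F+\epsilon_{-x}(F).$$
Apply $\ell_x$ to \eqref{special} and multiply on the left by $x+C$. The result is
$$(x-A)\,\iota M(-x)\,(x+C)\,\iota\Phi^{-1}=(x+C)\,M(x)\,(x-A)\,\Phi^{-1}+\iota J-C.$$
So, up to a series whose coefficients are Laurent polynomials,
$$\iota M(-x)\equiv(x-A)^{-1}(x+C)\cdot M(x)\cdot(x-A)\Phi^{-1}\,\iota\Phi\,(x+C)^{-1}.$$
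The two outer factors have homogeneous coefficients in $\cZ[x^{-1}]$, and they equal $1$ when $B=0$. Evaluate on $\iota^*u$, which is a combination of words of length $|u|$ and of depth at most that of $u$. This gives (2).
\end{proof}

The next lemma moves the variable entry to the last place. Let $\zeta_{<N}(\bm)$ be the multiple zeta series restricted to summation indices $<N$. Let $\bl=(l_1,\dots,l_s)$ and $0\le i\le s$. Sorting the summation indices defines integers $\nu_i(\bm,a)\ge0$ with
$$\zeta_{<N}(\bk)\sum_{N\ge n_1\ge\dots\ge n_i>0}n_1^{-l_1}\cdots n_i^{-l_i}=\sum_{\bm,\,a\ge0}\nu_i(\bm,a)\,\zeta_{<N}(\bm)N^{-a}.$$
Only terms with $\wt\bm+a=\wt\bk+l_1+\dots+l_i$ occur, and some term with $a=0$ does occur.

\begin{lem}\label{last}
For $n\ge2$ we have in $\cZ$
$$\zeta(\bk,n,\bl)=\sum_{i=0}^s(-1)^i\zeta(l_{i+1},\dots,l_s)\sum_{\bm,a}\nu_i(\bm,a)\,\zeta(\bm,n+a).$$
\end{lem}

\begin{proof}
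For $N<N'$ and the summand $n_1^{-l_1}\cdots n_s^{-l_s}$, inclusion--exclusion gives
$$\sum_{N<n_1<\dots<n_s<N'}=\sum_{i=0}^s(-1)^i\sum_{N\ge n_1\ge\dots\ge n_i>0}\ \ \sum_{0<n_{i+1}<\dots<n_s<N'}.$$
Hence the formula holds for $\zeta_{<N'}$ for every $N'$. The sequences $N'\mapsto\zeta_{<N'}(\bm)$ are linearly independent, so the formula is a formal consequence of the harmonic product of convergent indices. That product formula holds in $\cZ$ by \cite{F3}.
\end{proof}

\subsection{Sequence setting}

Put $X=\Z/(p-1)\Z\times\Z_p$, with its Haar probability measure. It contains $\Z$ as a dense subgroup, and $s$ denotes the coordinate on $\Z_p$. For a function $G$ on $X$ that is analytic on all closed discs of radius $p^{-h}$, let $\|G\|_h$ be the maximum of its Gauss norms on these discs. We recall two facts from \cite{Am}. A function on $\Z_p$ is locally analytic if and only if its Mahler coefficients decrease geometrically. Moreover,
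\begin{equation}\label{binomial}
\Bigl\|\binom{s}{k}\Bigr\|_h\le p^{k/((p-1)p^h)}.
\end{equation}

\begin{defn}
For $h,e\ge0$ and $0<\rho<1$, let $\cF(h,\rho,e)$ be the Banach space of expressions given on each component of $X$ by
$$F=G(s)+\sum_{j\in\Z}\sum_{k=1}^e\frac{c_{jk}}{(s-j)^k}\qquad(c_{jk}\in\C_p).$$
The norm is the largest of the numbers $\|G\|_h$ and $\sup_{j,k}|c_{jk}|_p\,\rho^{-|j|}$. Let $\cF$ be the union of these spaces.

By the Borel--Cantelli lemma $F$ converges almost everywhere on $X$, so it defines a measurable function. It also defines a sequence: for an integer $n\ge1$, the value $F(n)$ is obtained by omitting the terms with $j=n$.
\end{defn}

We have $|j-j'|_p^{-1}\le|j-j'|$ for distinct integers. Together with partial fractions, this gives the following estimates.

\begin{enumerate}
\item[(a)] $|F(n)|_p\ll\|F\|\,n^e$.
\item[(b)] Translation by $j\in\Z$ has norm at most $\rho^{-|j|}$ on $\cF(h,\rho,e)$.
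\item[(c)] For $\rho<\rho'<1$, multiplication is a bounded bilinear map $\cF(h,\rho,e)^2\to\cF(h,\rho',2e)$, and
$|(F_1F_2)(n)-F_1(n)F_2(n)|_p\ll\|F_1\|\,\|F_2\|\,\rho'^n$.
\end{enumerate}

For (c), note that $G(s)(s-j)^{-k}$ minus its polar part has $\|\cdot\|_h$-norm at most $p^{hk}\|G\|_h$. Note also that each term of the discrepancy at $n$ contains a factor $c_{nk}$.

\begin{nota}
A \emph{letter} is a pair $y=(k,c)$ with $k\ge1$ and $c\in\Z/(p-1)\Z$; its weight is $k$. We identify it with the element of $\cF$ that is $s^{-k}$ on the component $c$ and zero elsewhere. For words $v$ in these letters and $n\ge1$, put
$$H_n(\emptyset)=1,\qquad H_n(vy)=\sum_{0<i<n}H_i(v)\,y(i).$$
All sequences are extended by zero to negative $n$.
\end{nota}

We have $|H_n(v)|_p\le n^{\wt v}$. Iterate the recursion $H_{n+1}(vy)=H_n(vy)+H_n(v)y(n)$ forwards or backwards. For $n,n+j\ge1$ this gives
\begin{equation}\label{shiftH}
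H_{n+j}(v)=\sum_{v=v'v''}H_n(v')\,R_{j,v''}(n),\qquad R_{j,\emptyset}=1.
\end{equation}
Here $R_{j,v''}$ is a signed sum of products of translates $y(s+i)$, $|i|\le|j|$, of the letters of $v''$. Hence:

\begin{enumerate}
\item[(d)] $R_{j,v}$ has norm at most $(2|j|+1)^{\wt v}\rho^{-|j|}$ in $\cF(0,\rho,\wt v)$.
\end{enumerate}

\begin{defn}
A sequence in $\C_p$ is \emph{exponentially small} if it is $O(\rho^n)$ for some $\rho<1$. Let $\cS$ be the space of sequences that differ by an exponentially small sequence from a finite sum $\sum_vF_v(n)H_n(v)$ with $F_v\in\cF$.

Let $\cC\subset\C_p[[x]]$ consist of the series whose coefficient sequence lies in $\cS$. Let $\cO\subset\cC$ consist of those whose coefficients are exponentially small.
\end{defn}

Sequences in $\cS$ have polynomial growth, so series in $\cC$ converge on $|x|_p<1$. The ring $\cO$ is the ring of overconvergent functions on the closed unit disc.

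\begin{lem}\label{closureS}
Let $(a_n)\in\cS$. The following sequences lie in $\cS$:
\begin{enumerate}
\item $F(n)a_n$, for $F\in\cF$;
\item $\sum_{j\in\Z}G_j(n)a_{n+j}$, if $\|G_j\|_h\ll\rho_0^{|j|}$ for some $h$ and some $\rho_0<1$;
\item $\sum_{i<n}a_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two operations preserve exponentially small sequences, and the third does so up to a constant. We may therefore take $a_n=F(n)H_n(v)$ and compute modulo exponentially small sequences. Part (1) follows from (c).

For (2) we use \eqref{shiftH}; the terms with $j\le-n$ are exponentially small. The coefficient of $H_n(v')$ is $\sum_jG_j(s)F(s+j)R_{j,v''}(s)$. By (b), (c) and (d), the norm of its $j$-th term is at most a polynomial in $|j|$ times $(\rho_0\rho^{-2})^{|j|}$. We are free to take $\rho$ so close to $1$ that $\rho^2>\rho_0$. Then the series converges in one of the Banach spaces, and the errors in (c) have an exponentially small sum.

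We prove (3) by induction on the length of $v$. Suppose first that $F=G$ is locally analytic. There is a locally analytic $\tilde G$ with $\tilde G(n+1)-\tilde G(n)=G(n)$. To see this, decompose by the characters $\eta^n$, $\eta^{p-1}=1$, and look at Mahler coefficients. For $\eta=1$ the difference operator shifts them. For $\eta\ne1$ it is the unit $\eta-1$ plus $\eta$ times that shift, so it is invertible on geometrically decreasing sequences. Summation by parts now reduces us to a shorter word.

Suppose next that $F=\sum_jc_j(s-j)^{-k}$ on one component $c$ and zero elsewhere. Put $y_j=(k,c-j)$. By \eqref{shiftH} and the estimate used for (2),
$$F(n)H_n(v)=\sum_jc_j\,y_j(n-j)H_{n-j}(v)+\sum_{|v'|<|v|}F_{v'}(n)H_n(v')$$
with $F_{v'}\in\cF$. The first sum is the forward difference of $\sum_jc_jH_{n-j}(vy_j)$, which lies in $\cS$ by (2). The induction hypothesis applies to the second sum.
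\end{proof}

\begin{lem}\label{closureC}
The space $\cC$ is an $\cO$-module. It is stable under division by $x+i$ for $i\in\Z_p^\times$, and under $f\mapsto(f-f(0))/x$. For $g\in\cC$ there is $f\in\cC$ with $f(x+p)-f(x)=g(x)$. For $g\in\cO$ and $|\alpha|_p=1/p$ there is $f\in\cO$ with $f(x+\alpha)-f(x)=g(x)$.
\end{lem}

\begin{proof}
The first two sentences follow from Lemma \ref{closureS}, since $n\mapsto i^{\pm n}$ is locally analytic on $X$ for $i\in\Z_p^\times$. For the others, let $\tilde g=\sum\tilde g_nx^n$ be a primitive of $g$. With the Bernoulli numbers $B_k$, put
$$f=\sum_{k\ge0}B_k\alpha^{k-1}\frac{\tilde g^{(k)}}{k!},\qquad\text{so that}\qquad f_n=\sum_{k\ge0}B_k\alpha^{k-1}\binom{n+k}{k}\tilde g_{n+k}.$$
As $|B_k|_p\le p$, this converges on every closed disc of radius $>1/p$ on which $\tilde g$ converges, and it solves the equation. For $\alpha=p$ and $g\in\cC$, it lies in $\cC$ by \eqref{binomial} and Lemma \ref{closureS}.
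\end{proof}

\begin{lem}\label{solve}
Put $\cO'=\cO[x^{-1},(x+1)^{-1},\dots,(x+p-1)^{-1}]$. Let $S_1,S_2\in\cO'\AB$ have constant term $1$. Let $Y(x)$ be a series in $A,B$ whose coefficients are continuous functions on $p\Z_p$. If $Y(x+p)=S_1(x)Y(x)S_2(x)$ on $p\Z_p\setminus\Z$, then every coefficient of $Y$ is given by a series in $\cC$.
\end{lem}

\begin{proof}
We use induction on the length of the word $u$. The difference $Y(x+p)[u]-Y(x)[u]$ is an $\cO'$-linear combination of coefficients of shorter words. So it lies in $x^{-N}\cC$ for some $N$. It is continuous at $0$, so it lies in $\cC$. By Lemma \ref{closureC}, $Y[u]$ differs from an element of $\cC$ by a continuous function of period $p$ on $p\Z_p$. Such a function is constant.
\end{proof}

\section{Generating series --- main results}\label{main}

In this section $\Phi$ and $M$ are the $p$-adic series.

\subsection{Difference equation and interpolation}

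Put
$$b(x)=\ell_x(B'),\qquad T(x)=1-(x-A)^{-1}B,\qquad \tilde T(x)=1-(x-A)^{-1}B',$$
and $\Pi(x)=T(x+p-1)\cdots T(x+1)T(x)$.

\begin{prop}\label{boyarsky}
The coefficients of $b(x)$ lie in $\cC$, and
\begin{equation}\label{beq}
b(x+p)=\Pi(x)\,b(x)\,\tilde T(x)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\cA_0$ be the space of series $\sum_{m\ge1}c_mt^m$ with geometrically decreasing coefficients. Since $t^m=\sum_{N\ge1}\binom{N-1}{m-1}z^N$, it is also the space of series $\sum_{N\ge1}f(N)z^N$ with $f$ locally analytic on $\Z_p$. Put $\cA=\cA_0\oplus z\C_p[z]$. Both spaces are stable under the operator $\psi:\sum f_Nz^N\mapsto\sum f_{pN}z^N$. The space $\cA$ is stable under multiplication by $z$, because
\begin{equation}\label{zt}
zt^m=t^m-t^{m-1}+\dots+(-1)^{m-1}t+(-1)^mz.
\end{equation}
On series in $A,B$ with coefficients in $\cA$, define
$$\nabla_xF=\theta F+F(A-x)-t(z^p)FB',\qquad \bar\nabla_xF=p\,\theta F+F(A-x)-tFB'.$$
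Then $\psi\nabla_x=\bar\nabla_x\psi$ and $\bar\nabla_x(t^m)=(pm+A-x)t^m+(pm-B')t^{m+1}$.

\smallskip
\emph{Step 1: $b$ as a function on $p\Z_p$.} Define
$$P_1=1,\qquad P_{m+1}=(pm-B')^{-1}(x-A-pm)P_m,$$
and $\lambda_x(\sum c_mt^m)=\sum c_mP_m(x)$, where the $c_m$ are series in $A,B$. The coefficient in $P_m$ of a word of length $d$ is a sum of terms
$$c\prod_{0<j<m,\ j\notin J}\frac{x/p-j}{j},\qquad \#J\le d,\quad |c|_p\ll m^d.$$
The product splits into at most $d+1$ runs of consecutive $j$. Multinomial coefficients with a bounded number of parts have valuation $O(\log m)$. So each term is a product of binomial coefficients in $x/p$, of total degree $<m$, times a constant of polynomial size in $m$.

It follows that $\lambda_x$ converges on $\cA_0$, both for a formal variable $x$ and for $x\in p\Z_p$. By construction $\lambda_x\bar\nabla_x=0$.

Put $g=\ell_x(G^\dag)$; its coefficients lie in $\cA_0[[x]]$. Applying $\ell_x$ to (F2) gives $\nabla_xg=t(z^p)b(x)-tG^\dag$. Applying $\lambda_x\psi$ then gives
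\begin{equation}\label{bformula}
b(x)=\lambda_x\psi(tG^\dag).
\end{equation}
By \eqref{binomial}, each coefficient on the right converges in the norm $\|\cdot\|_h$ in the variable $x/p$, once $h$ is large. So \eqref{bformula} defines locally analytic functions on $p\Z_p$ whose Taylor series at $0$ are the coefficients of $b$.

\smallskip
\emph{Step 2: contiguity.} Fix $x\in p\Z_p\setminus\Z$. For $j\ge1$,
$$\bar\nabla_x(z^j)=(pj-x+A+B')z^j-B'(t-z-\dots-z^{j-1}),$$
and $pj-x+A+B'$ is invertible. Hence $\lambda_x$ has a unique extension to $\cA$ that is left linear over $\C_p\AB$ and kills the image of $\bar\nabla_x$.

Put $\beta_j=\lambda_x\psi(z^jtG^\dag)$, so that $\beta_0=b(x)$. For $j\ge1$, (F2) gives $\nabla_x(z^jG^\dag)=(j-x+A-tB)z^jG^\dag$. Since $z^j=z^{j-1}t-z^jt$, we get
$$(j-x+A)(\beta_{j-1}-\beta_j)=B\beta_j,\qquad\text{that is,}\qquad\beta_{j-1}=T(x-j)\beta_j.$$

Next, $\bar\nabla_x(zF)=z\bar\nabla_{x-p}F$. So the elements $\lambda_x(zt^m)$ satisfy the recursion that defines $P_m(x-p)$. With \eqref{zt} this gives $\lambda_x(zF)=\lambda_{x-p}(F)\lambda_x(zt)$ on $\cA_0$. From $\lambda_x\bar\nabla_x(z)=0$ and $z=t-zt$ we find $\lambda_x(zt)=\tilde T(x-p)^{-1}$. Therefore
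$$\beta_p=\lambda_x\bigl(z\,\psi(tG^\dag)\bigr)=b(x-p)\,\tilde T(x-p)^{-1}.$$
This proves \eqref{beq} on $p\Z_p\setminus\Z$. Lemma \ref{solve} completes the proof.
\end{proof}

We now pass from $\Psi$ to $\Phi$. Put
\begin{equation}\label{Ldef}
L(x)=1-M(x/p)\,\Phi^{-1}B.
\end{equation}
Besides the empty word, $L$ involves only words ending in $B$. The functions $L[uB]$ and $-M_u(x/p)$ are related by a unitriangular matrix with constant entries.

\begin{prop}\label{Leq}
The coefficients of $L$ lie in $\cC$, and
$$L(x+p)=T(x/p)\,L(x)\,S(x).$$
Here $S-1$ is a series of words ending in $B$ with coefficients in $\cO'$, and
\begin{equation}\label{sj}
S[A^jB]\equiv p^{j+1}\sum_{i=0}^{p-1}(x+i)^{-j-1}\pmod{\cO}\qquad(j\ge0).
\end{equation}
\end{prop}

\begin{proof}
Put $E=\Phi^{-1}B\Phi$ and $K(x)=\ell_{x/p}(E)$. By \eqref{leibniz}, $K=L\Phi$. By (F1), $E=p\,\phi(E)$. For every $F$ we have $\ell_x(\phi F)=p^{-1}b(x)\,\phi(\ell_{x/p}F)$, directly from Notation \ref{ell}. Hence $K(px)=b(x)\phi(K(x))$, that is,
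\begin{equation}\label{Keq}
K(x)=\phi^{-1}(b(x))^{-1}K^+(x),\qquad K^+(x):=\phi^{-1}(K(px)).
\end{equation}

The empty word has coefficient $1$ in $b$ and in $K$. Let $u$ be a non-empty word. Then \eqref{Keq} expresses $K(x)[u]-p^{|u|}K(px)[u]$ as a polynomial in coefficients of $b(x)$ and in coefficients of shorter words in $K(px)$. The numbers $1-p^{|u|+n}$ are units. By induction, all coefficients of $K$ converge on $|x|_p<1$. So those of $K^+$ lie in $\cO$.

Since $\phi^{-1}(\tilde T(x))=T(x/p)$, equations \eqref{beq} and \eqref{Keq} give the stated equation with
$$S=\Phi\,K^+(x)^{-1}\,\phi^{-1}(\Pi(x))^{-1}\,K^+(x+p)\,\Phi^{-1}.$$
Only words ending in $B$ occur in $S-1$, because this holds for $L-1$ and $T-1$. Each factor of $S$ equals $1$ when $B=0$. Moreover $\phi^{-1}(A)=pA$, and $\phi^{-1}(B)=pB$ modulo depth two. So the depth one part of $S$ is $\sum_i(x+i-pA)^{-1}pB$ modulo $\cO$, which is \eqref{sj}. Finally, Lemma \ref{solve} applies to $L$.
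\end{proof}

\begin{thm}\label{interpolation}
The sequence $p^{-n}\zeta_p(\bk,n,\bl)$ belongs to $\cS$.
\end{thm}

\begin{proof}
By Proposition \ref{Leq} and \eqref{Ldef}, $M_u(x/p)\in\cC$ for every $u$. This is the case $\bl=\emptyset$. The general case follows from Lemma \ref{last}.
\end{proof}

\subsection{Independence of functions}

Let $\cM$ be the field of fractions of $\cO$. An element of $\cM$ has finitely many poles in the closed unit disc, and it lies in $\cO$ if it has none. Let $\cK\supset\cM$ be the field of fractions of the ring of series convergent on $|x|_p<1$.

For $|\alpha|_p=1/p$, let $\sigma_\alpha$ be the automorphism $x\mapsto x+\alpha$ of $\cK$. Its fixed field is $\C_p$, because a non-zero analytic function has finitely many zeros in a closed disc.

For $f\in\cM$ and $|a|_p\le1$, let $r^\alpha_k(f;a)$ be the sum, over $a'\in a+\alpha\Z$, of the coefficients of $(x-a')^{-k}$ in the Laurent expansions of $f$. It vanishes on $(\sigma_\alpha-1)\cM$ for every $k\ge1$.

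\begin{prop}\label{linind}
The functions $1$ and $M_u(x/p)$, where $u$ runs over all words in $A,B$, are linearly independent over $\cM$.
\end{prop}

\begin{proof}
We must show that the $L[w]$ are independent, where $w$ runs over the words in the letters $Y_j=A^jB$. Suppose that $\sum_wc_wL[w]=0$ is a non-trivial relation. Choose it with the least maximal depth $d$, and then with the fewest terms of depth $d$. Then $d\ge1$. We may assume that one coefficient of depth $d$ is $1$.

Apply $\sigma_p$, use Proposition \ref{Leq}, and subtract the original relation. By minimality the result is the trivial relation. In depth $d$, this says that the $c_w$ are constants. For $w$ of depth $d-1$, it says that
$$(\sigma_p-1)c_w+\sum_jc_{Y_jw}\,T(x/p)[Y_j]+\sum_jc_{wY_j}\,S[Y_j]=0.$$
Apply $r^p_{j+1}(\,\cdot\,;-1)$. The series $T(x/p)$ has its only pole at $0$, so \eqref{sj} gives $c_{wY_j}=0$. Thus all coefficients of depth $d$ vanish, a contradiction.
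\end{proof}

Let $\cU_\alpha$ be the set of $f\in\cK$ that lie in the $\cM$-span of some $f_0=1,f_1,\dots,f_r$ with $(\sigma_\alpha-1)f_i\in\sum_{j<i}\cM f_j$ for all $i$. It is an $\cM$-vector space, stable under every $\sigma_\beta$. By Proposition \ref{Leq}, $M_u(\eta x/p)\in\cU_{p/\eta}$ for every root of unity $\eta$.

\begin{prop}\label{shifts}
Let $\alpha_1,\dots,\alpha_r$ have absolute value $1/p$ and pairwise irrational ratios. If $f_i\in\cU_{\alpha_i}$ and $\sum_if_i\in\cM$, then every $f_i$ lies in $\cM$.
\end{prop}

\begin{proof}
We first prove a claim. Let $\alpha/\beta\notin\Q$ and $f\in\cU_\alpha$. Suppose that $Pf\in\cM$ for some non-zero operator $P\in\cM[\sigma_\beta]$. We claim that $f\in\cM$.

The elements $\sigma_\alpha^i\sigma_\beta^jf$ span a finite-dimensional $\cM$-subspace $V$ of $\cK/\cM$. As a $\sigma_\alpha$-module, $V$ is a successive extension of trivial ones. Suppose that $V\ne0$. Then the $\sigma_\alpha$-invariants of $V$ form a non-zero finite-dimensional $\C_p$-vector space, in which $\sigma_\beta$ has an eigenvector. So there are $g\in\cK\setminus\cM$ and $c\in\C_p^\times$ with
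$$g_1=(\sigma_\alpha-1)g\in\cM,\qquad g_2=(\sigma_\beta-c)g\in\cM.$$
Since $(\sigma_\beta-c)g_1=(\sigma_\alpha-1)g_2$, we have $r^\alpha_k(g_1;a+\beta)=c\,r^\alpha_k(g_1;a)$. The function $g_1$ has finitely many poles, and $\beta$ has infinite order modulo $\alpha\Z$. Hence all $r^\alpha_k(g_1;a)$ vanish.

We can therefore subtract a rational function from $g$ so that $g_1\in\cO$. By Lemma \ref{closureC}, $g$ then differs from an element of $\cO$ by a $\sigma_\alpha$-invariant element, that is, by a constant. This contradiction proves the claim.

Now use induction on $r$. Choose a non-zero $P\in\cM[\sigma_{\alpha_1}]$ with $Pf_1\in\cM$. Then $\sum_{i\ge2}Pf_i\in\cM$, so $Pf_i\in\cM$ for each $i\ge2$. By the claim, $f_i\in\cM$ for $i\ge2$, and hence also for $i=1$.
\end{proof}

\subsection{Zeros of sequences}

A \emph{class of level $m$} is a subset $\{c\}\times(a+p^m\Z_p)$ of $X$. We identify it with the corresponding arithmetic progression.

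\begin{lem}\label{quasi}
For given $(h,\rho,e)$ there is $m_0$ with the following property. Let $F\in\cF(h,\rho,e)$, and let $\Delta$ be a class of level $\ge m_0$. Then either $F\neq0$ almost everywhere on $\Delta$, or $F$ has no poles in $\Delta$ and vanishes identically there.
\end{lem}

\begin{proof}
We work on one component $\Z_p$. Fix $\rho_1$ with $\max(\rho,1/p)<\rho_1<1$. Choose $l\ge\max(h,1)$ so large that
\begin{equation}\label{choice}
p^{\,2e(l+5)p^{-l}+4/l}\,\rho_1<1,
\end{equation}
and put $m_0=2l$. Let $\Delta=a+p^m\Z_p$ with $m\ge m_0$.

It suffices to prove the second alternative when $F$ vanishes on a subset of $\Delta$ of relative measure $\ge1/p$. Indeed, if the zero set has positive measure, this hypothesis holds for some subdisc by Lebesgue's density theorem. It then holds for the parent of that subdisc, and so on up to $\Delta$.

Write $s=a+p^m\tau$. Below, implied constants do not depend on $N$. Let $F_N$ be obtained from $F$ by dropping the polar parts with $|j|>N$. Let $J$ be the set of $j\equiv a\pmod{p^{m-l}}$ with $|j|\le N$, and put
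$$Q(\tau)=\prod_{j\in J}\Bigl(\frac{s-j}{p^m}\Bigr)^e,\qquad d=\deg Q\le 2eNp^{-l}+e.$$
The function $QF_N$ is analytic on $|\tau|_p\le p^l$ and is $\ll p^{ld}$ there. Let $P$ be its Taylor polynomial of degree $D=d+\lceil N/l\rceil$. Then $|QF_N-P|_p\ll p^{-N}$ on $|\tau|_p\le1$.

Let $E$ be the set of $\tau\in\Z_p$ such that $F(s)=0$ and $|s-j|_p\ge j^{-2}$ for all $|j|>N$. For large $N$ it has measure $\ge1/(2p)$. On $E$ we have $|F_N|_p\ll\rho_1^N$, so $|P|_p\ll p^{ld}\rho_1^N$.

For $|\gamma|_p\le1$ we have $\int_{\Z_p}v_p(\tau-\gamma)\,d\tau\le1/(p-1)$. Factor $P$ and average its valuation over $E$. This shows that the Gauss norm of $P$ is at most $p^{4D}\sup_E|P|_p$. So the Gauss norm $\|QF_N\|$ on $|\tau|_p\le1$ satisfies
$$p^d\,\|QF_N\|\ll p^{(l+5)d+4N/l}\rho_1^N,$$
and this tends to $0$ by \eqref{choice}.

Suppose that $F$ has a pole at $j_0\in\Delta$, with leading coefficient $c\ne0$. The first non-zero Taylor coefficient of $QF_N$ at that point has absolute value at least
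$$|c|_p\prod_{j\in J\setminus\{j_0\}}\Bigl|\frac{j_0-j}{p^m}\Bigr|_p^e\ \ge\ |c|_p\,p^{-d}.$$
For the inequality, the factors with $j\notin\Delta$ are at least $1$, and the numbers $(j_0-j)/p^m$ with $j\in\Delta$ multiply to $\pm\alpha!\,\beta!$ with $\alpha+\beta<\#J$. This contradicts the limit above.

So $F$ has no poles in $\Delta$. It is then analytic on $|\tau|_p\le1$ with infinitely many zeros, hence zero.
\end{proof}

\begin{lem}\label{transfer}
Let $F\in\cF$, let $\Delta$ be a class, and let $\delta>0$. The set of $n\in\Delta$ with $|F(n)|_p\le\delta$ has a density, equal to the measure of $\{s\in\Delta:|F(s)|_p\le\delta\}$.
\end{lem}

\begin{proof}
Let $0<\varepsilon<1$. Discard the points $s$ with $|s-j|_p<\varepsilon/(1+j^2)$ for some $j$. They have measure $O(\varepsilon)$. Discard also the integers $n$ for which this inequality holds for some $j\ne n$. For $n\le N$ such a $j$ is $O(\sqrt N)$, so we discard $O(\varepsilon N+\sqrt N)$ integers up to $N$.

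On the remaining points and integers, a suitable truncation $F_{N_0}$ satisfies $|F-F_{N_0}|_p\le\delta$. Away from the discarded discs with $|j|\le N_0$, the condition $|F_{N_0}|_p\le\delta$ defines a finite union of classes. For such a set density and measure agree. Let $\varepsilon\to0$.
\end{proof}

We call a sequence \emph{negligible on $E$} if it is $O(n^{-C})$ on $E$ for every $C$.

\begin{prop}\label{SML}
Suppose that $(a_n)\in\cS$ is negligible on a set $E$ of positive upper density. Then $(a_n)$ is exponentially small on some class of positive level that meets $E$.
\end{prop}

\begin{proof}
We may assume that $a_n=\sum_{v\in V}F_v(n)H_n(v)$, where the finite set $V$ is closed under taking prefixes. Order $V$ totally, with shorter words first. By Lemma \ref{quasi} we may shrink $E$ so that it lies in a class $\Delta$ of positive level on which each $F_v$ is either zero or non-zero almost everywhere. We show that, in any such situation, all $F_v$ vanish on $\Delta$.

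Otherwise take a counterexample in which the largest word $v_0$ with $F_{v_0}\ne0$ on $\Delta$ is as small as possible. Lemma \ref{transfer} excludes $v_0=\emptyset$.

For an integer $q>0$, \eqref{shiftH} gives $a_{n+q}=\sum_vF^q_v(n)H_n(v)$ up to an exponentially small error, where
$$F^q_v(s)=\sum_{v''}F_{vv''}(s+q)\,R_{q,v''}(s).$$
Put $F^*_v=F_{v_0}F^q_v-F^q_{v_0}F_v$. All these elements, for all $q$, lie in a single space $\cF(h,\rho,e)$. So we may shrink $\Delta$ and $E$, before choosing $q$, until Lemma \ref{quasi} applies to all of them on $\Delta$.

By the pigeonhole principle, there is $q>0$ such that $E\cap(E-q)$ has positive upper density. Then $\Delta+q=\Delta$. The sequence $\sum_vF^*_v(n)H_n(v)$ is negligible on $E\cap(E-q)$, and $F_v^*=0$ on $\Delta$ for $v\ge v_0$. By minimality all $F^*_v$ vanish on $\Delta$.

Put $G_v=F_v/F_{v_0}$, a measurable function on $\Delta$, and write $v_0=v_1y_0$. The vanishing of the $F_v^*$ says that each $G_{v_1y}$ has period $q$, and that
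$$G_{v_1}(s)-G_{v_1}(s+q)=\sum_yG_{v_1y}(s)\sum_{0\le i<q}y(s+i)$$
almost everywhere. Let $\Delta_1\subset\Delta$ be a coset of the closure of $q\Z$. Translation by $q$ is ergodic on $\Delta_1$. So $G_{v_1y}$ is a constant $\gamma_y$ there, and $\gamma_{y_0}=1$. For $N=qp^r$ we obtain, almost everywhere on $\Delta_1$,
\begin{equation}\label{cocycle}
G_{v_1}(s)-G_{v_1}(s+N)=\sum_y\gamma_y\sum_{0\le i<N}y(s+i).
\end{equation}
As $r\to\infty$, $N$ tends to $0$ in $X$. So the left side tends to $0$ in measure.

Let $k$ be the largest weight of a letter $y$ with $\gamma_y\ne0$. By the Chinese remainder theorem, the right side has at least $p^r$ poles of order $k$ in $\Delta_1$. Its poles are at distance at least $1/N$ from each other. Fix a small $\varepsilon>0$, depending only on the $\gamma_y$. Within distance $\varepsilon/N$ of a pole of order $k$, the leading term at that pole dominates all other terms. So the right side of \eqref{cocycle} has absolute value $\ge1$ on a set of measure $\gg p^r\varepsilon/N=\varepsilon/q$. This is a contradiction.
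\end{proof}

We can now combine the three steps.

\begin{thm}\label{key}
Let $e\in\Z/2\Z$ and $f(x)=\sum_{n\equiv e}f_nx^n\in\C_p[[x]]$. Suppose that, modulo Laurent polynomials, $f$ is a finite sum $\sum_uc_u(x)M_u(x)$ with $c_u\in\C_p[x,x^{-1}]$ not all zero. Then $v_p(f_n)=n+O(\log^2n)$ for almost all $n\equiv e$.
\end{thm}

\begin{proof}
By Proposition \ref{Leq} and Lemma \ref{closureC}, $g(x)=f(x/p)$ lies in $\cC$. Hence $v_p(f_n)\ge n-O(\log n)$.

Suppose that $v_p(f_n)\ge n+\log^2n$ on a set of $n\equiv e$ of positive upper density. By Proposition \ref{SML}, the coefficients of $g$ are exponentially small on a progression $n\equiv a\pmod N$ with $N$ even and $a\equiv e\pmod2$. Thus
$$\sum_{\eta^N=1}\eta^{-a}g(\eta x)\in\cO.$$
The terms for $\eta$ and $-\eta$ are equal, and $g(\eta x)\in\cU_{p/\eta}$. The only rational roots of unity are $\pm1$. So Proposition \ref{shifts} gives $g\in\cM$. This contradicts Proposition \ref{linind}.
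\end{proof}

\begin{eg}\label{kummer}
We show that harmonic sums really occur in Theorem \ref{interpolation}. Let $p$ be odd and let $y$ be the letter $(1,0)$. Then
$$\Lambda(i):=L_p(i+1,\omega^{-i})=\gamma\,y(i)+G(i),\qquad\gamma=1-p^{-1},$$
with $G$ locally analytic on $X$. By \eqref{coleman}, $a_i=p^{-i-1}\zeta_p(i+1)$ equals $-\Lambda(i)$ up to an exponentially small error. Euler's formula for $\zeta(1,n)$ is a consequence of the regularized double shuffle relations, so it holds $p$-adically by (F3) and \cite{F3}. For odd $n\ge3$ it reads
$$p^{-n-1}\zeta_p(1,n)=-\frac12\sum_{0<i<n-1}a_i\,a_{n-1-i}.$$
We have $\sum_{0<i<N}y(i)y(N-i)=2y(N)H_N(y)$. Since $G$ is Lipschitz, $\sum_{0<i<N}y(i)G(N-i)-G(N)H_N(y)$ is bounded. Hence
$$p^{-n-1}\zeta_p(1,n)=-\gamma\,\Lambda(n-1)\,H_{n-1}(y)+F(n)+O(1)\qquad(n\text{ odd})$$
for some $F\in\cF$.

Now $|H_N(y)|_p=p^r$ whenever $p^r\le(N-1)/(p-1)<2p^r$, and $\Lambda$ has only finitely many zeros on the even components of $X$. By Lemma \ref{transfer}, every class of odd integers contains a set of positive upper density along which $|p^{-n}\zeta_p(1,n)|_p\to\infty$. So no continuous or meromorphic function interpolates this sequence on any such class. Euler factors $1-p^{n+c}$ do not change this.
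\end{eg}

\section{Motivic consequences}\label{motivic}

\subsection{The period conjecture for families}

\begin{thm}\label{period}
Let $\xi$ be a family \eqref{family} of level $w$, and let $e\in\Z/2\Z$. There is a graded subspace $I\subset\cZ_{\le w}$, independent of $p$, with the following properties.
\begin{enumerate}
\item For all large $n\equiv e$, $\xi(n)\in I\cZ$.
\item If $\per_p(I)\ne0$, then $\per_p\xi(n)\ne0$ for almost all $n\equiv e$.
\end{enumerate}
\end{thm}

\begin{proof}
We compute over $\cZ$, modulo Laurent polynomials. By Lemma \ref{last} we may assume that all $\bl_j$ are empty; this does not increase the level. Then $\sum_{n\equiv e}\xi(n)x^n$ is a sum of terms
$$c\cdot P\Bigl(x\frac{d}{dx}\Bigr)\Bigl(x^a\bigl(M_u(x)\pm M_u(-x)\bigr)\Bigr),\qquad\wt c+|u|\le w.$$
Apply Lemma \ref{formal} (2) and then Lemma \ref{formal} (1). We obtain a finite sum
$$\sum_{n\equiv e}\xi(n)x^n\equiv\sum_uc_u(x)M_u(x),\qquad c_u\in\cZ_{\le w}[x,x^{-1}].$$
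Every step is homogeneous if $x$ has weight $-1$ and $M_u$ has weight $|u|+1$. So the coefficients of the $c_u$ are homogeneous. Let $I$ be their span. Then (1) is clear, and (2) follows from Theorem \ref{key}.
\end{proof}

\begin{cor}
Let $\xi$ be a family of level $w$. Suppose that $\per_p\xi(n)=0$ on a set of $n\equiv e\pmod 2$ of positive upper density. Then $\per_p\xi(n)=0$ for all large $n\equiv e$.

If moreover $\per_p$ is injective on $\cZ_i$ for each $i\le w$, then $\xi(n)=0$ in $\cZ$ for all large $n\equiv e$. The relation then holds at every prime, and also for real multiple zeta values modulo $\pi^2$.
\end{cor}

\begin{proof}
Theorem \ref{period} (2) gives $\per_p(I)=0$, and under the second hypothesis $I=0$. Now apply Theorem \ref{period} (1). The last assertion uses the homomorphism from $\cZ$ to the graded algebra of real multiple zeta values modulo $\pi^2$ \cite[\S3.1]{F2}.
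\end{proof}

The space $\cZ_{\le7}$ is spanned by $1,\zeta(3),\zeta(5),\zeta(3)^2,\zeta(7)$. So for $w\le7$ the second hypothesis holds as soon as $\zeta_p(3)\zeta_p(5)\zeta_p(7)\ne0$, for instance for odd regular $p$.

\subsection{Unconditional cases}

When $I$ contains a non-zero rational number, no hypothesis on $p$ remains. This happens in the next two theorems.

\begin{thm}\label{nonvanishing}
If $\bk$ and $\bl$ are not both empty, then $v_p(\zeta_p(\bk,n,\bl))=n+O(\log^2n)$ for almost all $n$. In particular $\zeta_p(\bk,n,\bl)\neq0$ for almost all $n$.
\end{thm}

\begin{proof}
Put $w=\wt\bk+\wt\bl\ge1$. We compute modulo the $\Q_p[x,x^{-1}]$-span of $1$ and of the $M_u$ with $|u|<w$. By Lemma \ref{formal} (2), this span is stable under $x\mapsto-x$. Lemma \ref{last} gives
$$\sum_n\zeta_p(\bk,n,\bl)x^n\equiv x\,M_U(x),\qquad U=\sum_{\bm}\pm\nu_s(\bm,0)\,u(\bm).$$
The element $U$ is a non-zero combination of words of length $w$ ending in $B$, say $U=U_1B$. By Lemma \ref{formal} (2), the odd and even parts of the series are congruent to $\frac x2M_{U\pm\iota^*U}(x)$. Now $\iota^*U=\iota^*(U_1)(B-A)$ contains words ending in $A$, so $U\pm\iota^*U\ne0$. Theorem \ref{key} therefore applies to both parts.
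\end{proof}

\begin{thm}\label{independence}
Let $(\bk_j,a_j)$ be a non-empty finite list of distinct pairs, and let $P_j\in\C_p[n]$ be non-zero. Suppose that for $n\equiv e\pmod2$ the weight and the depth of each index $(\bk_j,n+a_j)$ have the same parity. Then $\sum_jP_j(n)\zeta_p(\bk_j,n+a_j)\ne0$ for almost all $n\equiv e$.
\end{thm}

\begin{proof}
For a word $u$ with $a(u)$ letters $A$, put
$$M^+_u(x)=\tfrac12\bigl(M_u(x)+(-1)^{a(u)}M_u(-x)\bigr).$$
This is the part of $M_u$ whose coefficients have weight and depth of the same parity. Modulo Laurent polynomials, the generating series of our sum over $n\equiv e$ is $\sum_u\mathcal D_uM_u^+$. Here $u$ runs over the distinct words $u(\bk_j)$, and each $\mathcal D_u\in\C_p[x,x^{-1},d/dx]$ is non-zero because the pairs are distinct.

By Lemma \ref{formal} (2), $M^+_u$ equals $M_u$ plus terms of smaller depth. By Lemma \ref{formal} (1), differentiation preserves depth and $M_u^{(i)}=(-1)^iM_{D^iu}$. The elements $D^iu$, with $i\ge0$ and $u$ empty or ending in $B$, are linearly independent. Indeed, the term of $D^iu$ with the longest final string of letters $A$ is $i!\,uA^i$. So the terms of greatest depth in $\sum_u\mathcal D_uM^+_u$ do not cancel, and Theorem \ref{key} applies.
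\end{proof}

\end{document}
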